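\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathrm{F}_l}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[The Meilhan--Suzuki theorem via the skein relation]
{The universal $sl_2$ invariant and Milnor invariants via the skein relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meilhan and Suzuki proved that the leading term of a certain reduction of the
universal $sl_2$ invariant of a string link is the image, under the $sl_2$
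weight system, of the first non-vanishing Milnor invariants. We give a short
direct proof. A parallel copy of one component is colored by the
two-dimensional representation and evaluated in two ways: the coproduct gives
the gradient of the leading term, and the skein relation gives the longitude.
Euler's identity then yields the theorem. The same argument proves the
link-homotopy version.
\end{abstract}

\maketitle

\section{Introduction}

Quantum invariants are computed from diagrams, and it is usually hard to say
what they know about the complement of a link. Milnor invariants \cite{Mi},
which come from the lower central series of the link group, are among the
classical invariants for which there is a precise answer. Following a
conjecture of Rozansky \cite{Ro} on the Jones polynomial, and the proof by
Bar-Natan \cite{BN} and Lin \cite{Lin} that Milnor string link invariants have
finite type, Habegger and Masbaum \cite{HM} located them in the tree part of
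the Kontsevich integral.

Meilhan and Suzuki \cite{MS} found the counterpart of this result for the
\emph{universal $sl_2$ invariant} $J(L)\in U_\hbar(sl_2)^{\hat\otimes l}$ of an
$l$-component framed string link $L$. Expand $J(L)$ in the PBW basis, and let
$J^t(L)$ be obtained by keeping, in the coefficient of each $\hbar^j$ with
$j\ge1$, only the monomials of degree $j+1$. Let $\mu_m$ be the Milnor map,
with values in tree diagrams, and let $W$ be the $sl_2$ weight system. Their
main theorem is the following.

\begin{thm}[\cite{MS}]\label{A}
Let $m\ge1$. If the Milnor invariants of $L$ of length $\le m$ vanish, then
\[ J^t(L)\equiv (W\circ\mu_m)(L) \pmod{\hbar^{m+1}}. \]
\end{thm}

They also proved a link-homotopy version. Let $J^h(L)$ be the part of $J^t(L)$
formed by the monomials whose tensorands all have degree $\le1$, and let
$\mu^h_m$ be the link-homotopy Milnor map.

\begin{thm}[\cite{MS}]\label{B}
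Let $m\ge1$. If the Milnor invariants of $L$ of length $\le m$ with no repeated
index vanish, then
\[ J^h(L)\equiv (W\circ\mu^h_m)(L) \pmod{\hbar^{m+1}}. \]
\end{thm}

The proof in \cite{MS}, which is the only one we know of, begins with
Theorem~\ref{B}. It uses the Habegger--Lin classification of string links up to
link-homotopy \cite{HL}, a computation on pure braid representatives, and an
invariance property established by clasper calculus. Theorem~\ref{A} is then
deduced by cabling, with the help of a cabling formula from \cite{HM}.

In this paper we prove Theorem~\ref{A} directly, without any of these tools.
Add to $L$ a parallel copy of its $i$th component, colored by the
two-dimensional representation. The invariant of the resulting tangle is a
$2\times2$ matrix. On the one hand, it is given by the coproduct, which to first
order differentiates $J(L)$ in the $i$th tensorand. On the other hand, the
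skein relation shows that, up to negligible terms, it depends only on the
homotopy class of the new strand, which is the $i$th longitude. So the
longitudes are the partial derivatives of the leading term of $J^t(L)$, and
Euler's identity for homogeneous polynomials recovers this term. Beyond the
facts needed to define the two sides, we use only the multiplicativity,
doubling and skein properties of $J$. Theorem~\ref{B} is not needed for
Theorem~\ref{A}, and follows by the same argument.

Several of the ideas have earlier sources. Comparing a doubled component with a
longitude is the strategy of Habegger and Masbaum for the Kontsevich integral
\cite{HM}; see also \cite[Ch.~1]{Mo}. The subalgebra that measures negligible
terms is Drinfeld's \cite[\S7]{D}, and both it and its link-homotopy variant
occur as subspaces in \cite{MS}. Matrices attached to a strand passing over or
under a tangle are read as holonomies by Kashaev and Reshetikhin \cite{KR}.
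That skein modules see only homotopy classes at $q=1$ is the starting point of
\cite{Bu}, and the link between powers of the augmentation ideal and crossing
changes is standard in finite type theory. What we add is the estimate of
Proposition~\ref{key}, which makes the doubling strategy work inside
$U_\hbar(sl_2)$, with no recourse to the Kontsevich integral.

Sections \ref{s2} and \ref{s3} set up Milnor invariants and the universal
invariant. Section~\ref{s4} expresses the weight system through Euler's
identity. Theorem~\ref{A} is proved in Section~\ref{s5} and Theorem~\ref{B} in
Section~\ref{s6}. The one topological step, Proposition~\ref{key}, is proved in
Section~\ref{s7}.

\section{Milnor invariants}\label{s2}

Fix points $p_0,p_1,\dots,p_l$, from left to right, on the horizontal diameter
of $D^2$. String links in $D^2\times[0,1]$ are framed, the component $L_i$ runs
from $(p_i,1)$ down to $(p_i,0)$ for $1\le i\le l$, and $L$ is drawn to the
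right of the downward segment $\sigma=\{p_0\}\times[0,1]$. In a product
$L\cdot L'$, the factor $L'$ is on top. The trivial string link is denoted by
$\mathbf 1$.

Let $G$ be the fundamental group of the complement of $L$, based at $(p_0,0)$.
Paths are composed from left to right. An arc $\gamma$ from $(p_0,1)$ to
$(p_0,0)$ is said to \emph{represent} $\sigma^{-1}\gamma\in G$. The fundamental
group $\F$ of the bottom punctured disk is free on $\alpha_1,\dots,\alpha_l$,
where $\alpha_k$ passes in front of $p_1,\dots,p_{k-1}$, encircles $L_k$ with
linking number $+1$, and returns the same way. By the Wirtinger presentation,
the $\alpha_k$ normally generate $G$. By Stallings' theorem \cite{St,HL}, the
map $\F/\Gamma_n\F\to G/\Gamma_nG$ is an isomorphism for all $n$, where
$\Gamma_n$ denotes the lower central series.

Take the parallel copy of $L_i$ given by the framing, with its ends just to the
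left of $p_i$, and join both ends to $p_0$ by paths in front of
$p_1,\dots,p_{i-1}$. The resulting arc $\Lambda_i$ represents the $i$th
\emph{longitude} $\lambda_i\in G$.

Fix $m\ge1$, and choose $w_i\in\F$ with $w_i\equiv\lambda_i$ modulo
$\Gamma_{m+1}G$. The Magnus expansion
$\mathcal E\colon\F\to\Z\langle\langle Z_1,\dots,Z_l\rangle\rangle$ is the
multiplicative map with $\mathcal E(\alpha_k)=1+Z_k$. For $1\le r\le m$, the
coefficient of $Z_{k_1}\cdots Z_{k_r}$ in $\mathcal E(w_i)$ is the \emph{Milnor
invariant} $\mu_{k_1\dots k_ri}(L)$, of length $r+1$.

Let $SL_m(l)$ be the set of string links whose Milnor invariants of length
$\le m$ vanish. For $L\in SL_m(l)$ we have
\begin{equation}\label{magnus}
\mathcal E(w_i)=1+\ell_i+(\text{terms of degree}>m),
\end{equation}
where $\ell_i$ is a Lie polynomial of degree $m$. The \emph{Milnor map} is
$\mu_m(L)=\sum_iZ_i\otimes\ell_i$.

Let $SL^h_m(l)$ be the set of string links whose Milnor invariants of length
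$\le m$ with no repeated index vanish. For $L\in SL_m^h(l)$, we set
$\mu_m^h(L)=\sum_iZ_i\otimes\ell_i^h$, where $\ell^h_i$ is the sum of the terms
$\mu_{k_1\dots k_mi}(L)Z_{k_1}\cdots Z_{k_m}$ with $k_1,\dots,k_m,i$ pairwise
distinct.

For a noncommutative series $\ell$ in the $Z_k$, we write $\ell^*$ for the
series obtained by reversing every word.

\section{The universal $sl_2$ invariant}\label{s3}

\subsection{The quantized enveloping algebra}

We use the conventions of \cite{MS}. Set $q=e^\hbar$ and
$z=q^{1/2}-q^{-1/2}$. The complete $\Q[[\hbar]]$-algebra $U_\hbar(sl_2)$ is
generated by $F,H,E$, with $K=e^{\hbar H/2}$ and
\[ [H,E]=2E,\qquad [H,F]=-2F,\qquad [E,F]=(K-K^{-1})/z. \]
Its coproduct and universal $R$-matrix are given by
\begin{gather*}
\Delta H=H\otimes1+1\otimes H,\quad \Delta E=E\otimes1+K\otimes E,\quad
\Delta F=F\otimes K^{-1}+1\otimes F,\\
R=q^{H\otimes H/4}\sum_{n\ge0}q^{n(n-2)/2}\frac{(q-1)^n}{[n]_q!}\,F^n\otimes E^n,
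\qquad [n]_q=\frac{q^n-1}{q-1}.
\end{gather*}
The two-dimensional representation $\nu$ sends $F,H,E$ to the matrices
\[ f=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
h=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
e=\begin{pmatrix}0&1\\0&0\end{pmatrix}. \]

Set $\U=U_\hbar(sl_2)^{\hat\otimes l}$ and $U=\U/\hbar\U=U(sl_2)^{\otimes l}$.
A subscript $k$ indicates the $k$th tensorand. A \emph{monomial} is an element
$\prod_kF_k^{r_k}H_k^{s_k}E_k^{t_k}$, and its \emph{degree} is
$\sum_k(r_k+s_k+t_k)$. The monomials form a topological basis of $\U$ and a
basis of $U$. We use them to identify, as modules, $\U$ with $S[[\hbar]]$ and
$U$ with $S$, where
\[ S=S(sl_2)^{\otimes l}=\Q[f_k,h_k,e_k\mid 1\le k\le l]. \]
By the PBW theorem, top degree parts of elements of $U$ multiply as in $S$.

Let $\B\subset\U$ be the closed span of the elements $\hbar^jx$, where $x$ is a
monomial of degree $\le j$. Let $\Delta_i\colon\U\to M_2(\U)$ be the algebra
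homomorphism which applies $(\nu\otimes\id)\Delta$ to the $i$th tensorand.
Elements of $\U$ are regarded as scalar matrices in $M_2(\U)$.

\begin{lemma}\label{alg}
The subspace $\B$ is a subalgebra, and $\B/\hbar\B$ is commutative. For
$y\in\B$ we have $\Delta_i(y)\equiv y$ modulo $\hbar M_2(\B)$.
\end{lemma}

\begin{proof}
Let $\B'\supset\B$ be the closed subalgebra generated by $\hbar$ and the
$\hbar F_k,\hbar H_k,\hbar E_k$. It contains $K_k^{\pm1/2}$, so the defining
relations show that the commutator of any two generators lies in $\hbar\B'$.
Hence $\B'/\hbar\B'$ is commutative, and any word in the generators can be put
in PBW order modulo $\hbar\B'$. Thus $\B'\subset\B+\hbar\B'+\hbar^n\U$ for all
$n$. Iterating gives $\B'\subset\B+\hbar^n\U$ for all $n$, so $\B'=\B$.

It suffices to check the last assertion on generators. Those that $\Delta_i$
does not fix are $\hbar H_i$, $\hbar E_i$, $\hbar F_i$, with images
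$\hbar h+\hbar H_i$, $\hbar e+q^{h/2}\hbar E_i$ and
$\hbar fK_i^{-1}+\hbar F_i$.
\end{proof}

\subsection{The universal invariant with an auxiliary strand}\label{probes}

We recall the construction of $J$ from \cite{La,O1,O2}. Choose a diagram in
which both strands point downwards at every crossing. Each positive or negative
crossing is labeled by $R$ or $R^{-1}$, with one tensor factor on each strand,
and each extremum oriented from left to right is labeled by $K^{\pm1}$. The
$i$th tensorand of $J(L)$ is the product of the labels met along $L_i$, read
against the orientation. All labels are $\equiv1$ modulo $\hbar$, and hence so
is $J(L)$.

A \emph{probe} for $L$ is a framed oriented tangle $T$ in the complement of
$L$, consisting of one arc from $(p_0,1)$ to $(p_0,0)$ and any number of
circles. Label a diagram of $T\cup L$ as above, apply $\nu$ to the product of
the labels on each component of $T$, and take the trace for each circle. This
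defines an isotopy invariant
\[ \langle T\rangle\in M_2(\U). \]
We use the following standard properties \cite{O1,O2,RT}.
\begin{itemize}
\item[(a)] The invariants are multiplicative under stacking.
\item[(b)] Doubling a component applies $\Delta$ to its tensorand.
\item[(c)] Adding a twist to the framing of a component of $T$ multiplies
$\langle T\rangle$ by $q^{\pm3/4}$. If $T_+$ and $T_-$ differ by switching a
crossing of the probe with itself, and $T_0$ is the oriented smoothing, then
\[ q^{1/4}\langle T_+\rangle-q^{-1/4}\langle T_-\rangle=z\langle T_0\rangle. \]
\end{itemize}
The last formula is the skein relation of the Jones polynomial. It expresses the
identity $q^{1/4}\check R-q^{-1/4}\check R^{-1}=z\id$ for the $4\times4$ matrix
$\check R=\mathrm{flip}\circ(\nu\otimes\nu)(R)$.

A crossing between $T$ and $L$ contributes one of the matrices
\begin{equation}\label{Lop}
\begin{split}
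(\nu\otimes\id)(R)&=\begin{pmatrix}K^{1/2}&0\\0&K^{-1/2}\end{pmatrix}
\begin{pmatrix}1&0\\zE&1\end{pmatrix},\\
(\id\otimes\nu)(R)&=\begin{pmatrix}K^{1/2}&0\\0&K^{-1/2}\end{pmatrix}
\begin{pmatrix}1&zF\\0&1\end{pmatrix},
\end{split}
\end{equation}
or its inverse. Placed in any tensorand, these belong to $GL_2(\B)$. If
$\mathbf 1$ is drawn with vertical strands, it receives no other labels.
Therefore:
\begin{itemize}
\item[(d)] If $T$ is a probe for $\mathbf 1$, then
$\langle T\rangle\in M_2(\B)$.
\end{itemize}

Let $P_k$ be the value of the braid in which the auxiliary strand moves from
just left of $p_k$ to $p_0$, in front of the strands in between. By
\eqref{Lop}, we have $P_k\in GL_2(\B)$ and $P_k\equiv1$ modulo $\hbar M_2(\U)$.
By (a) and (b),
\begin{equation}\label{double}
\langle\Lambda_i\rangle=P_i\,\Delta_i(J(L))\,P_i^{-1}.
\end{equation}

For $w\in\F$, let $\theta(w)\in GL_2(\B)$ be the value of the pure braid in
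which the auxiliary strand follows $w$ around $\mathbf 1$. Since labels are read
against the orientation, $\theta(uv)=\theta(v)\theta(u)$. We have
$\theta(\alpha_k)=P_kQ_kP_k^{-1}$, where $Q_k$ is $(\nu\otimes\id)(R_{21}R)$
placed in the $k$th tensorand. Setting $t_k=\theta(\alpha_k)-1$, we obtain
\begin{equation}\label{theta}
\begin{gathered}
\theta(w)=\mathcal E(w)^*(t_1,\dots,t_l),\\
t_k\equiv\hbar C_k\pmod{\hbar^2},\qquad\text{where }
C_k=\begin{pmatrix}H_k/2&F_k\\E_k&-H_k/2\end{pmatrix}.
\end{gathered}
\end{equation}

\section{Tree diagrams and the weight system}\label{s4}

\subsection{Definitions}

Let $\mathcal C^t_m(l)$ be the $\Q$-vector space spanned, modulo the AS and IHX
relations, by unitrivalent trees with cyclically ordered trivalent vertices and
$m+1$ leaves, each leaf $v$ having a label $k(v)\in\{1,\dots,l\}$. Rooting such
a tree $D$ at a leaf $v$ gives a Lie monomial $D_v$: each other leaf $u$
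carries $Z_{k(u)}$, and a trivalent vertex whose edges are, in cyclic order, the
edge towards $v$ and edges carrying $A$ and $A'$, passes on $[A,A']$. The map
\[ D\longmapsto\sum_vZ_{k(v)}\otimes D_v \]
is injective, and its image contains the values of $\mu_m$ and $\mu_m^h$
\cite{HM}. This is how $\mu_m(L)$ and $\mu^h_m(L)$ are regarded as elements of
$\mathcal C^t_m(l)$ in the statements of the theorems. The latter is a
combination of trees with distinct labels.

The weight system is $W(D)=\omega(D)\hbar^m$, where $\omega(D)\in S$ is defined
as follows. If $m=1$, put the tensor
$c=\frac12h\otimes h+f\otimes e+e\otimes f$ on the only edge. If $m\ge2$, put
\[ b=\sum_{\tau\in\mathfrak S_3}\mathrm{sgn}(\tau)\,\tau(h\otimes e\otimes f) \]
at each trivalent vertex, following the cyclic order, and contract along the
internal edges with the form $\tr(xy)$. Then replace the factor $x\in sl_2$ at
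each leaf $v$ by the variable $x_{k(v)}$, and multiply in $S$.

\subsection{The weight system and Euler's identity}

Let
\[ X_k=\begin{pmatrix}h_k/2&f_k\\e_k&-h_k/2\end{pmatrix}\in M_2(S). \]
We write $\ell^*(X)$ for $\ell^*(X_1,\dots,X_l)$, and likewise $\ell^*(C)$.

\begin{lemma}\label{weight}
If $\xi\in\mathcal C^t_m(l)$ corresponds to $\sum_iZ_i\otimes\ell_i$, then
\[ (m+1)\,\omega(\xi)=\sum_i\tr\big(X_i\,\ell_i^*(X)\big). \]
\end{lemma}

\begin{proof}
We have $\tr(xX_k)=x_k$ for $x\in sl_2$. So for a tree $D$, the polynomial
$\omega(D)$ is obtained by contracting with $X_{k(v)}$ at each leaf $v$. Viewed
as multilinear forms by means of the trace, the tensors $c$ and $b$ are
\[ c(x,x')=\tr(xx'),\qquad b(x,x',x'')=\tr(x[x'',x']). \]
(For $b$, both sides are alternating and take the value $-2$ at $(h,e,f)$.)
Thus a trivalent vertex acts on its two incoming matrices as the reversed
bracket. Contracting towards any chosen leaf $v$ gives
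$\omega(D)=\tr(X_{k(v)}D_v^*(X))$. Now sum over the $m+1$ leaves.
\end{proof}

In the next lemma we work in $U$, and $\Delta_i$ and $C_k$ are reduced modulo
$\hbar$.

\begin{lemma}\label{euler}
Let $\xi\in\mathcal C^t_m(l)$ correspond to $\sum_iZ_i\otimes\ell_i$, and let
$a\in U$. Suppose that, for every $i$, the entries of
$\Delta_i(a)-a-\ell_i^*(C)$ have degree $<m$. Then $a-\omega(\xi)$ has degree
$\le m$.
\end{lemma}

\begin{proof}
Let $d=\max(\deg a,m+1)$, and let $p\in S$ be the degree $d$ part of $a$.
Modulo $\hbar$, the map $\Delta_i$ adds the constant matrix $h$, $e$ or $f$ to
$H_i$, $E_i$ or $F_i$ respectively. So $\Delta_i(a)-a$ has degree $\le d-1$,
and its degree $d-1$ part is
\[ \nabla_ip=h\,\frac{\partial p}{\partial h_i}
+e\,\frac{\partial p}{\partial e_i}+f\,\frac{\partial p}{\partial f_i}. \]
Since $\tr(xX_i)=x_i$, Euler's identity reads
$\sum_i\tr(X_i\nabla_ip)=d\,p$.

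The matrix $\ell_i^*(C)$ has degree $\le m$, with degree $m$ part
$\ell_i^*(X)$. If $d>m+1$, the hypothesis gives $\nabla_ip=0$ for all $i$, so
$p=0$, contrary to the choice of $d$. Hence $d=m+1$, and the hypothesis gives
$\nabla_ip=\ell_i^*(X)$. Euler's identity and Lemma~\ref{weight} now show that
$p=\omega(\xi)$.
\end{proof}

\section{Proof of Theorem \ref{A}: the general case}\label{s5}

We prove the following form of the result, which corresponds to the variant of
Theorem~\ref{A} given in \cite[Sec.~7]{MS}. It implies Theorem~\ref{A}, because
the projection defining $J^t$ kills $\B$ and fixes $(W\circ\mu_m)(L)$.

\begin{theorem}\label{main}
If $m\ge1$ and $L\in SL_m(l)$, then
\[ J(L)\in(W\circ\mu_m)(L)+\B+\hbar^{m+1}\U. \]
\end{theorem}

The topological content lies in the next statement, which holds for every
string link and is proved in Section~\ref{s7}.

\begin{proposition}\label{key}
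Let $L$ be a string link and $n\ge1$. If $w\in\F$ satisfies
$w\equiv\lambda_i$ modulo $\Gamma_nG$, then
\[ \langle\Lambda_i\rangle\in\theta(w)J(L)+\hbar M_2(\B)J(L)+\hbar^nM_2(\U). \]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{key}]
Write $J=J(L)$, and argue by induction on $m$. We have
\[ J=y+\hbar^ma\qquad\text{with }y\in\B,\ a\in\U. \]
Indeed, for $m=1$ we can take $y=1$, and for $m>1$ this is the induction
hypothesis, since $\mu_{m-1}(L)=0$. We compute $\langle\Lambda_i\rangle$ in two
ways modulo
\[ \N=\hbar M_2(\B)+\hbar^{m+1}M_2(\U). \]

First, Lemma~\ref{alg} gives $P_i\Delta_i(y)P_i^{-1}\equiv P_iyP_i^{-1}\equiv y$
modulo $\hbar M_2(\B)$. Since $P_i\equiv1$ modulo $\hbar$, formula
\eqref{double} yields
\begin{equation}\label{first}
\langle\Lambda_i\rangle\equiv y+\hbar^m\Delta_i(a)\pmod\N.
\end{equation}

Second, apply Proposition~\ref{key} with $n=m+1$ and $w=w_i$. The error term
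$\hbar M_2(\B)J$ is contained in $\N$, because $J=y+\hbar^ma$. By
\eqref{magnus} and \eqref{theta}, we have
$\theta(w_i)\equiv1+\hbar^m\ell_i^*(C)$ modulo $\hbar^{m+1}$. Since $J\equiv1$
modulo $\hbar$, this yields
\begin{equation}\label{second}
\langle\Lambda_i\rangle\equiv y+\hbar^ma+\hbar^m\ell_i^*(C)\pmod\N.
\end{equation}

Hence $\hbar^m(\Delta_i(a)-a-\ell_i^*(C))\in\N$ for every $i$. The coefficient
of $\hbar^m$ in an element of $\N$ has entries of degree $<m$. So
Lemma~\ref{euler} applies to the class $\bar a\in U$ of $a$, and shows that
$\bar a-\omega(\mu_m(L))$ has degree $\le m$. This means that
$\hbar^ma\in(W\circ\mu_m)(L)+\B+\hbar^{m+1}\U$, as required.
\end{proof}

We also recover the criterion of \cite{MS} for string links with trivial Milnor
invariants.

\begin{corollary}
If all Milnor invariants of $L$ vanish, then for each $j\ge1$ the coefficient
of $\hbar^j$ in $J(L)$ involves only monomials of degrees $1,\dots,j$.
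\end{corollary}

\begin{proof}
Theorem~\ref{main} applies for all $m$, so $J(L)\in\B$. The degree $0$ part of
$J(L)$ is its image under the counit, which is $1$.
\end{proof}

\section{Proof of Theorem \ref{B}: the link-homotopy case}\label{s6}

We repeat the argument, counting nontrivial tensorands instead of the degree.
For a monomial $x$, let $s(x)$ be the number of its nontrivial tensorands, and
let $s_i(x)$ be the number of those other than the $i$th. Let $\B^h$ and $\B_i$
be the closed spans of the $\hbar^jx$ with $s(x)\le j$ and with $s_i(x)\le j$,
respectively. Then $\B\subset\B^h\subset\B_i$, and these are subalgebras.
Moreover $\B^h/\hbar\B^h$ is commutative: two monomials $x,x'$ commute unless
they are both nontrivial in some tensorand, in which case $xx'$ and $x'x$
involve fewer than $s(x)+s(x')$ tensorands.

The projection defining $J^h$ kills $\B^h$ and fixes $(W\circ\mu^h_m)(L)$. So
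Theorem~\ref{B} is a consequence of the following.

\begin{theorem}
If $m\ge1$ and $L\in SL^h_m(l)$, then
\[ J(L)\in(W\circ\mu^h_m)(L)+\B^h+\hbar^{m+1}\U. \]
\end{theorem}

\begin{proof}
By induction, as before, $J(L)=y+\hbar^ma$ with $y\in\B^h$. After changing $y$,
we may assume that $\bar a\in U$ involves only monomials with $s\ge m+1$. We
check that \eqref{first} and \eqref{second} hold, with $\ell_i^h$ in place of
$\ell_i$, modulo
\[ \N_i=\hbar M_2(\B_i)+\hbar^{m+1}M_2(\U). \]

Consider a term $\hbar^jx$ of $y$. If the $i$th tensorand of $x$ is trivial,
the term is fixed by $\Delta_i$. Otherwise $s_i(x)<j$, so the term and its
image both lie in $\hbar M_2(\B_i)$. Thus $\Delta_i(y)\equiv y$ modulo
$\hbar M_2(\B_i)$. Also $P_iyP_i^{-1}\equiv y$, since $\B^h/\hbar\B^h$ is
commutative. This gives \eqref{first}.

Next, $t_k=P_k(Q_k-1)P_k^{-1}$, where $P_k\in GL_2(\B)$ and the entries of
$Q_k-1$ are divisible by $\hbar$ and involve only the $k$th tensorand. Suppose
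that $k_1,\dots,k_r,i$ are not pairwise distinct. In $t_{k_r}\cdots t_{k_1}$,
the factors $Q_k-1$ then contribute $\hbar^r$ and at most $r-1$ tensorands
other than the $i$th, so the product lies in $\hbar M_2(\B_i)$. By
\eqref{theta} and the hypothesis on $L$, we get
$\theta(w_i)\equiv1+\hbar^m(\ell_i^h)^*(C)$ modulo $\N_i$. Since
$\N_iJ(L)\subset\N_i$, Proposition~\ref{key} gives \eqref{second}.

It follows that $\Delta_i(\bar a)-\bar a-(\ell_i^h)^*(C)\in M_2(U)$ involves
only monomials with $s_i<m$. But each of its three terms involves only
monomials with $s_i\ge m$, so it is zero. By Lemma~\ref{euler},
$\bar a-\omega(\mu_m^h(L))$ has degree $\le m$, which proves the assertion.
\end{proof}

\section{The universal $sl_2$ invariant and homotopy of probes}\label{s7}

It remains to prove Proposition~\ref{key}. Fix a string link $L$, and let
$\M\subset M_2(\U)$ be the $\Q[[\hbar]]$-span of the values $\langle T\rangle$
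of all probes for $L$. We say that a probe with $k$ circles \emph{represents}
$(g_0,\dots,g_k)\in G^{k+1}$ if its arc represents $g_0$ and its circles are
freely homotopic to $g_1,\dots,g_k$.

\begin{lemma}\label{homotopy}
Let $T$ and $T'$ be probes representing $(g_0,\dots,g_k)$ and
$(g'_0,\dots,g'_k)$. If $g_r\equiv g'_r$ modulo $\Gamma_nG$ for all $r$, then
\[ \langle T\rangle-\langle T'\rangle\in\hbar\M+\hbar^nM_2(\U). \]
\end{lemma}

\begin{proof}
By general position, two probes representing the same tuple are related by
isotopies, changes of framing, and crossing changes of the probe with itself.
The oriented smoothing of such a crossing is again a probe. So, by property (c)
of Section~\ref{probes}, none of these moves affects the value modulo
$\hbar\M$. The value therefore defines a map on $G^{k+1}$, which extends to a
multilinear map
\[ \Phi\colon(\Z G)^{k+1}\longrightarrow M_2(\U)/\hbar\M. \]

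Let $I\subset\Z G$ be the augmentation ideal, and recall that
$\Gamma_nG\subset1+I^n$. Changing one argument at a time, we need only show
that $\Phi$ is divisible by $\hbar^n$ when one argument lies in $I^n$ and the
others lie in $G$. Since the $\alpha_j$ normally generate $G$, the ideal $I^n$
is additively spanned by the elements
\[ u_0(\alpha_{j_1}-1)u_1\cdots(\alpha_{j_n}-1)u_n,\qquad u_0,\dots,u_n\in G. \]
Draw the corresponding component of the probe as
$u_0\alpha_{j_1}u_1\cdots\alpha_{j_n}u_n$, with each displayed meridian forming
a small clasp with $L$. Switching one crossing of a clasp deletes that
meridian. So the value of $\Phi$ is the alternating sum of the values of $2^n$
diagrams, obtained by switching any subset of $n$ chosen crossings. This sum is
computed from a single diagram, by giving each chosen crossing the difference
of its two labels. Each difference is divisible by $\hbar$, since $R\equiv1$
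modulo $\hbar$, and so the sum is divisible by $\hbar^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $T$ be any probe. Since $\F\to G/\Gamma_nG$ is onto, the tuple represented
by $T$ is congruent modulo $\Gamma_nG$ to a tuple of elements of $\F$. Writing
$L=\mathbf 1\cdot L$, we can represent the latter by a probe $T'$ which runs
straight down beside $L$ and then continues as a probe for $\mathbf 1$. By (a)
and (d), we have $\langle T'\rangle\in M_2(\B)J(L)$. Hence
Lemma~\ref{homotopy} gives
\[ \M\subset M_2(\B)J(L)+\hbar\M+\hbar^nM_2(\U). \]
Iterating this inclusion $n$ times, we obtain
\begin{equation}\label{M}
\M\subset M_2(\B)J(L)+\hbar^nM_2(\U).
\end{equation}

Now take $T=\Lambda_i$, and let $T'$ run straight down beside $L$ and then
follow $w$. Then $\langle T'\rangle=\theta(w)J(L)$, so by Lemma~\ref{homotopy}
\[ \langle\Lambda_i\rangle-\theta(w)J(L)\in\hbar\M+\hbar^nM_2(\U). \]
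Together with \eqref{M}, this proves the proposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} D. Bar-Natan, \emph{Vassiliev homotopy string link invariants},
J. Knot Theory Ramifications \textbf{4} (1995), 13--32.

\bibitem{Bu} D. Bullock, \emph{Rings of $SL_2(\mathbb C)$-characters and the
Kauffman bracket skein module}, Comment. Math. Helv. \textbf{72} (1997),
521--542.

\bibitem{D} V. G. Drinfeld, \emph{Quantum groups}, Proceedings of the
International Congress of Mathematicians (Berkeley, 1986), Amer. Math. Soc.,
1987, 798--820.

\bibitem{HL} N. Habegger and X.-S. Lin, \emph{The classification of links up to
link-homotopy}, J. Amer. Math. Soc. \textbf{3} (1990), 389--419.

\bibitem{HM} N. Habegger and G. Masbaum, \emph{The Kontsevich integral and
Milnor's invariants}, Topology \textbf{39} (2000), 1253--1289.

\bibitem{KR} R. Kashaev and N. Reshetikhin, \emph{Invariants of tangles with
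flat connections in their complements}, arXiv:1008.1384.

\bibitem{La} R. J. Lawrence, \emph{A universal link invariant using quantum
groups}, in: Differential Geometric Methods in Theoretical Physics, World
Scientific, 1989, 55--63.

\bibitem{Lin} X.-S. Lin, \emph{Power series expansions and invariants of
links}, in: Geometric Topology, AMS/IP Stud. Adv. Math. 2.1, Amer. Math. Soc.,
1997, 184--202.

\bibitem{MS} J.-B. Meilhan and S. Suzuki, \emph{The universal $sl_2$ invariant
and Milnor invariants}, Internat. J. Math. \textbf{27} (2016), 1650090;
arXiv:1405.3062.

\bibitem{Mi} J. Milnor, \emph{Isotopy of links}, in: Algebraic Geometry and
Topology, Princeton University Press, 1957, 280--306.

\bibitem{Mo} I. Moffatt, \emph{Integration and conjugacy in knot theory},
Ph.D. thesis, University of Warwick; arXiv:math/0511432.

\bibitem{O1} T. Ohtsuki, \emph{Colored ribbon Hopf algebras and universal
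invariants of framed links}, J. Knot Theory Ramifications \textbf{2} (1993),
211--232.

\bibitem{O2} T. Ohtsuki, \emph{Quantum Invariants: A Study of Knots,
3-Manifolds, and Their Sets}, World Scientific, 2002.

\bibitem{RT} N. Y. Reshetikhin and V. G. Turaev, \emph{Ribbon graphs and their
invariants derived from quantum groups}, Comm. Math. Phys. \textbf{127} (1990),
1--26.

\bibitem{Ro} L. Rozansky, \emph{Reshetikhin's formula for the Jones polynomial
of a link: Feynman diagrams and Milnor's linking numbers}, J. Math. Phys.
\textbf{35} (1994), 5219--5246.

\bibitem{St} J. Stallings, \emph{Homology and central series of groups},
J. Algebra \textbf{2} (1965), 170--181.

\end{thebibliography}

\end{document}
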